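\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\best}{best}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\OFF}{\operatorname{OFF}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\follow}{\texttt{Follow}}

\title{Beating Greedy by Following Sampled Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit weighted bipartite matching in two models where edges are random and
learning about them has a cost. In the query-commit model, a queried edge that
turns out to exist must be matched. In the price-of-information model, every
query carries a fee. Gamlath, Kale, and Svensson obtained a
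$(1-1/\eu)$-approximation in both models by decomposing the solution of an
exponentially large linear program.

We give a short, self-contained proof of both results with a single algorithm.
Each left vertex samples the graph and follows a maximum-weight matching, while
the edges of one more sampled matching are held back until a random time. The
analysis adds the probabilities of two disjoint events and observes that the sum
is a derivative. It uses no linear program, dual solution, or alternating path.
\end{abstract}

\section{Introduction}

Suppose that we want a heavy matching in a bipartite graph whose edges are
independently random. In the \emph{query-commit} model, edge $e$ has a known
weight $w_e$ and is present with a known probability $p_e$. We may test an edge
whose endpoints are both unmatched, and a successful test puts it in the
matching. In the \emph{price-of-information} model of Singla~\cite{Sin18}, the
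weights themselves are random, seeing the weight of $e$ costs $\pi_e$, and our
utility is the weight of the matching minus the fees.

Greedy algorithms achieve a ratio of $1/2$ in both models. Gamlath, Kale, and
Svensson~\cite{GKS19} improved this to $1-1/\eu$. Their proof solves a linear
program by submodular minimization, describes extreme points by chains of tight
sets, and finishes with a prophet secretary argument. For the second model, it
repeats these steps over a lattice family. In this note we prove both theorems
from three short lemmas and a standard identity for the fees. As
in~\cite{GKS19}, the query-commit guarantee holds against an offline optimum that
sees all the edges. We need no rescaling of probabilities or discretization of
weights, so we lose no $\varepsilon$.

\subsection*{Techniques}

Let the two sides of the graph be $A$ and $B$. The vertices of $A$ take turns in
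random order, and we would like each of them to propose to a neighbor with the
same probabilities as in the offline optimum. This is what the polyhedral part
of~\cite{GKS19} is for. We observe that it can be done directly. Vertex $a$
samples the rest of the graph, pretends that its own edges are all present, and
computes a maximum-weight matching. That matching has at most one edge at $a$,
and $a$ queries it. If the edge is absent, $a$ recomputes. If it is present, the
pretence has done no harm, and $a$ can safely commit.

It remains to resolve collisions on $B$. Serving proposals in order of arrival is
not enough, since a light edge that is almost always proposed would block a rare
heavy edge half of the time. We therefore sample one more optimal matching and
forbid its edges until a random time. Let $P(t)$ be the probability that no
competitor of $a$ proposes to $b$ before time $t$. Because the forbidden edges
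form a matching, the probability that $ab$ is available at time $t$ turns out to
be at least
\[
  -\frac{d}{dt}\Big[(1-\eu^{t-1})P(t)\Big].
\]
This integrates to $1-1/\eu$ whatever the competitors' probabilities are.

\subsubsection*{Organization of the Paper}

After discussing earlier work, we prove the query-commit theorem in
Section~\ref{sec:qc}. Section~\ref{sec:poi} shows that the same algorithm handles
fees.

\subsection*{Related Work}

The simplest earlier proof of the query-commit theorem that we know is due to
Tang, Wu, and Zhang~\cite{TWZ20}, who analyze a weighted form of
Ranking~\cite{KVV90} by the randomized primal-dual method~\cite{DJK13}. They
split the weight of each matched edge into dual variables, prove a monotonicity
lemma to define a marginal rank, and bound the duals on each side of that rank.
The last step needs a lemma, imported from earlier work, that two executions of
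the algorithm differ by a monotone alternating path. Our proof has none of these
steps. It never compares two executions, and the only fact about matchings in its
analysis is that they have at most one edge at each vertex. It also covers the
price-of-information model, which~\cite{TWZ20} does not treat. What we simplify is
the proof: their algorithm is faster than ours and does not need the
probabilities.

Better query-commit ratios are known through longer arguments. Derakhshan and
Farhadi~\cite{DF23} obtained $1-1/\eu+0.0014$, Chen et al.~\cite{CHLT25} obtained
$0.641$, Huang et al.~\cite{HSWZ25} obtained $0.659$, and Peng and
Tang~\cite{PT26} obtained $0.698$ with computer assistance.

\subsubsection*{Further Related Work and Sources of the Ideas}

The division into proposals and contention resolution comes from~\cite{GKS19}, as
does the simulation of queries that cannot be made. Proposing according to the
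optimum of a freshly sampled graph is the method of Ezra et al.~\cite{EFGT20} for
prophet matching, where an arriving vertex sees all its edges for free. Querying
an optimistic solution is also a familiar device; see Weitzman~\cite{Wei79} and
Yamaguchi and Maehara~\cite{YM18}. Lemma~\ref{lem:turn} combines the two so as to
respect commitment.

Lemma~\ref{lem:open} is a random-order contention resolution scheme for one item.
Lee and Singla~\cite{LS18} gave a $(1-1/\eu)$-scheme that knows the proposal
probabilities. Closest to ours is the scheme of Dughmi, Livanos, and
Nuti~\cite{DLN26}, which achieves $1-1/\eu$ from one independent sample per
element. It discards a sampled element with probability $1/\eu$ and is analyzed by
comparison with Poisson variables. Our sample contains at most one of the
competing elements and delays it, which gives the exact derivative above. The
function $1-\eu^{t-1}$ and the cancellation it produces appear in the pricing
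argument of Ehsani et al.~\cite{EHKS18}. Finally, Lemma~\ref{lem:fees} is due to
Kleinberg, Waggoner, and Weyl~\cite{KWW16} and Singla~\cite{Sin18}; we include its
proof.

\section{A Query-Commit Algorithm from Samples}
\label{sec:qc}

Let $G=(A,B,E)$ be a bipartite graph, and write $\delta(a)$ for the set of edges
at $a$. Each edge $e$ has weight $w_e\ge0$ and is present independently with
probability $p_e\in[0,1]$. A query-commit algorithm adaptively queries edges with
unmatched endpoints, and its output consists of the queried edges that are
present. Let $\OPT$ be the largest expected weight that such an algorithm can
achieve.

\subsection{Bounding the optimum by the offline matching}

Set $Y_e=w_e$ if $e$ is present and $Y_e=-1$ otherwise. With
Section~\ref{sec:poi} in mind, we note that Lemmas~\ref{lem:turn}--\ref{lem:open}
use only the following.
\begin{equation}\tag{$*$}\label{eq:model}
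\text{The $Y_e$ are independent, $Y_e\le w_e$, and querying $e$ reveals $Y_e$.}
\end{equation}
A \emph{sample} is an independent copy of $Y=(Y_e)_{e\in E}$ that the algorithm
generates for itself.

For $z\in\mathbb{R}^E$, let $\best(z)$ be the matching $N$ that maximizes
$z(N)=\sum_{e\in N}z_e$, with ties broken by a fixed order on
matchings.\footnote{For example, subtract $2^i\eta$ from the weight of the $i$th
edge, where $\eta>0$ is infinitesimal. Then $\best(z)$ is one maximum-weight
matching computation.} It contains no edge of negative weight. Our benchmark is
the expected offline optimum
\[
  \OFF:=\E\big[Y(\best(Y))\big],
\]
which is clearly at least $\OPT$.

\subsection{The turn of a single vertex}

Fix $a\in A$ and a set $O\subseteq\delta(a)$ of \emph{open} edges, the ones that
$a$ is allowed to query.

\begin{algorithm}[H]
\DontPrintSemicolon
Draw a fresh sample $Z$. Set $z_e=w_e$ for $e\in O$ and $z_e=Z_e$ for
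$e\in E\setminus O$.\;
\While{$\best(z)$ contains an edge $e\in O$ that has not been queried}{
  Query $e$ and set $z_e=Y_e$.\;
}
Return the edge of $\best(z)$ that lies in $O$, if there is one.\;
\caption{The turn of vertex $a$ with open edges $O$.}
\label{alg:turn}
\end{algorithm}

\medskip
For the analysis, define the \emph{hybrid} vector $H^a$ by $H^a_e=Y_e$ for
$e\in O$ and $H^a_e=Z_e$ for $e\in E\setminus O$.

\begin{lemma}\label{lem:turn}
Algorithm~\ref{alg:turn} has the following properties.
\begin{enumerate}
\item It returns $e$ if and only if $e\in O\cap\best(H^a)$, and in that case it
has queried $e$.
\item If a query reveals $Y_e=w_e$, it makes no further query and returns $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=\best(z)$ when the loop ends. Then $z\ge H^a$ in every coordinate, with
equality on $N$, because every open edge of $N$ has been queried. Passing from $z$
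to $H^a$ thus preserves the weight of $N$ and raises the weight of no matching.
Since the tie-breaking order is fixed, $\best(H^a)=N$.

For the second property, such a query leaves $z$ unchanged, and $e$ is the only
edge of $\best(z)$ at $a$.
\end{proof}

\subsection{The full algorithm and its analysis}

\begin{algorithm}[H]
\DontPrintSemicolon
Let $R=\best(Z^0)$ for a sample $Z^0$, and let $M=\emptyset$.\;
Independently, draw a uniform time $t_a\in[0,1]$ for each $a\in A$, and a time
$T\in[0,1]$ with $\Pr[T\le t]=\eu^{t-1}$ for $0\le t\le1$.\;
\ForEach{$a\in A$ by increasing $t_a$}{
  An edge $ab\in\delta(a)$ is \emph{closed} if $b$ is matched in $M$, or if
  $ab\in R$ and $t_a<T$. Otherwise it is \emph{open}.\;
  Run Algorithm~\ref{alg:turn} with these open edges, and add the returned edge,
  if any, to $M$.\;
}
Output $M$.\;
\caption{The algorithm \follow.}
\label{alg:follow}
\end{algorithm}

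\medskip
The open edges of a turn depend on the past, but the distribution of its hybrid
does not.

\begin{lemma}\label{lem:iid}
The hybrids $H^a$, $a\in A$, are independent copies of $Y$, and they are jointly
independent of $R$, $T$, and the times.
\end{lemma}

\begin{proof}
Condition on $R$, $T$, and the times. For a vertex $a$, condition also on the
samples of all earlier vertices and on the values $Y_e$ of their edges. This fixes
the earlier hybrids and the open edges at $a$. It says nothing about the fresh
sample of $a$ or about $(Y_e)_{e\in\delta(a)}$. So, whichever edges are open, $H^a$
is conditionally distributed as $Y$.
\end{proof}

\begin{lemma}\label{lem:open}
For every edge $ab$, we have
$\Pr[ab\text{ is open in the turn of }a\mid H^a]\ge1-1/\eu$.
\end{lemma}

\begin{proof}
Condition on $H^a$ and on $t_a=t$. Let $j$ and $k$ range over $A\setminus\{a\}$,
and put $x_j=\Pr[jb\in\best(Y)]$, so that also $\Pr[jb\in R]=x_j$. Call $j$ a
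\emph{rival} if $t_j<t$ and $jb\in\best(H^j)$. By Lemma~\ref{lem:turn}, only a
rival can take $b$ before time $t$. By Lemma~\ref{lem:iid}, each $j$ is a rival
with probability $tx_j$, independently of the other vertices, of $R$, and of $T$.
Let $P(t)=\prod_j(1-tx_j)$. The edge $ab$ is open in each of two disjoint events.
\begin{enumerate}
\item \emph{$T\le t$ and there is no rival.} This has probability
$\eu^{t-1}P(t)$.
\item \emph{$T>t$, some $jb$ lies in $R$, and no vertex other than $j$ is a
rival.} Here $j$ cannot have taken $b$, because $jb$ is closed before time $T$.
Also $ab\notin R$, because $R$ is a matching. For the same reason the choices of
$j$ are mutually exclusive, so the probability is
\[
  (1-\eu^{t-1})\sum_j x_j\prod_{k\ne j}(1-tx_k)=-(1-\eu^{t-1})P'(t).
\]
\end{enumerate}
Adding the two and averaging over $t$, we find that $ab$ is open with probability
at least
\[
  \int_0^1\Big(\eu^{t-1}P(t)-(1-\eu^{t-1})P'(t)\Big)\,dt
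  =\Big[-(1-\eu^{t-1})P(t)\Big]_0^1=1-1/\eu. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:qc}
Under~\eqref{eq:model}, the output of \follow{} satisfies
$\E[Y(M)]\ge(1-1/\eu)\OFF$. In the query-commit model, \follow{} is a valid
polynomial-time algorithm, and its expected weight is at least
$(1-1/\eu)\OFF\ge(1-1/\eu)\OPT$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:turn}, an edge $e=ab$ is in $M$ exactly when it is open and lies
in $\best(H^a)$. In that case $Y_e=H^a_e\ge0$. Hence, by Lemma~\ref{lem:open} and
then Lemma~\ref{lem:iid},
\[
  \E\big[Y_e\one_{e\in M}\big]
  \ge(1-1/\eu)\E\big[H^a_e\one_{e\in\best(H^a)}\big]
  =(1-1/\eu)\E\big[Y_e\one_{e\in\best(Y)}\big].
\]
Summing over $e$ gives the inequality.

The algorithm queries only edges with unmatched endpoints. By
Lemma~\ref{lem:turn}, it takes a queried edge at once if that edge is present.
Conversely, every edge that it takes has been queried and has $Y_e\ge0$, so it is
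present. In total it draws $|A|+1$ samples and evaluates $\best$ at most
$|E|+|A|+1$ times.
\end{proof}

\section{Extending the Algorithm to the Price of Information}
\label{sec:poi}

Now each edge has an independent weight $X_e$ with finite mean, which is revealed
for a fee $\pi_e\ge0$. An algorithm adaptively queries a set $Q$ of edges and
outputs a matching $M\subseteq Q$. Its expected utility is
$\mathcal U=\E[X(M)-\pi(Q)]$, and $\OPT$ now denotes the best possible value of
$\mathcal U$. As in~\cite{Sin18,GKS19}, define $\tau_e$ and $Y_e$
by\footnote{A solution $\tau_e$ exists unless $\pi_e=0$ and $X_e$ is unbounded
above. In that case put $\tau_e=\infty$, and let Algorithm~\ref{alg:turn} query
$e$ for free before its loop whenever $e$ is open, setting $z_e=Y_e$. The proofs
are unchanged.}
\[
  \E\big[(X_e-\tau_e)^+\big]=\pi_e,\qquad Y_e=\min(X_e,\tau_e).
\]
The distributions are known, by which we mean that we can sample $X_e$ and compute
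$\tau_e$. Let $\OFF=\E[Y(\best(Y))]$ for these new variables.

\subsection{Bounding the optimum by the capped weights}

\begin{lemma}[\cite{KWW16,Sin18}]\label{lem:fees}
Every algorithm satisfies
\[
  \mathcal U=\E[Y(M)]-\E\Big[\sum_{e\in Q\setminus M}(X_e-\tau_e)^+\Big].
\]
In particular, $\OPT\le\OFF$.
\end{lemma}

\begin{proof}
The decision to query $e$ is made without seeing $X_e$, so the event $e\in Q$ is
independent of $X_e$. Thus $\E[\pi(Q)]=\E\big[\sum_{e\in Q}(X_e-\tau_e)^+\big]$.
Subtract this from the expectation of
$X(M)=Y(M)+\sum_{e\in M}(X_e-\tau_e)^+$.
\end{proof}

\subsection{The algorithm and its analysis}

Condition~\eqref{eq:model} holds with $w_e=\tau_e$, so we run \follow{} as it
stands, paying $\pi_e$ when it queries $e$.

\begin{theorem}\label{thm:poi}
In the price-of-information model, \follow{} runs in polynomial time and has
expected utility at least $(1-1/\eu)\OPT$.
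\end{theorem}

\begin{proof}
The running time is as before, and $M\subseteq Q$ by Lemma~\ref{lem:turn}. By the
second part of that lemma, every queried edge with $X_e\ge\tau_e$ is matched.
Hence the sum over $Q\setminus M$ in Lemma~\ref{lem:fees} vanishes, and
Theorem~\ref{thm:qc} gives
\[
  \mathcal U=\E[Y(M)]\ge(1-1/\eu)\OFF\ge(1-1/\eu)\OPT. \qedhere
\]
\end{proof}

\end{document}
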